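# ON NORMAL MEASURES WITH FEW GENERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the consistency strength of a normal ultrafilter over $\kappa$ generated by fewer than $2^\kappa$ sets. It is a repeat point among the extenders witnessing $\mathcal P^2(\kappa)$-hypermeasurability. Thus no supercompactness is needed, but $o(\kappa)=\kappa^{++}$, and even a $\mathcal P^2(\kappa)$-hypermeasurable cardinal, is not enough.

---

Which large cardinals are needed in order to have a normal ultrafilter over $\kappa$ generated by fewer than $2^\kappa$ sets?

The first models are due to Carlson and Woodin (unpublished). Gitik and Shelah [GS, §1] built one from a huge cardinal on their way to a small density of box products. They then lowered the assumption to hypermeasurability for the density, but not for the ultrafilter. Later constructions, such as [BFFM], use supercompactness. The known lower bound was $o(\kappa)=\kappa^{++}$, which by Mitchell and Gitik is the strength of $2^\kappa>\kappa^+$ at a measurable cardinal. The exact strength is stated as an open problem in [BNGa] and [BeGo].

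The closest earlier work is in those two papers. Ben-Neria and Garti made the reaping number of a measurable $\kappa$ small by extender-based Radin forcing, starting with $o(\kappa)$ weakly compact. Benhamou and Goldberg found in that model a normal ultrafilter $W$ with a small *$\pi$-base*, that is, a family of unbounded subsets of $\kappa$ such that every set in $W$ contains one of them.

To state the answer, call an extender $F$ with critical point $\kappa$ a *2-extender* if its ultrapower $j_F:V\to M_F$ satisfies
$$V_{\kappa+2}\subseteq M_F=\{j_F(g)(b)\mid g:V_\kappa\to V,\ b\in V_{\kappa+2}\}.$$
Then ${}^\kappa M_F\subseteq M_F$. For $Z\subseteq V_\kappa$ put $F[Z]=j_F(Z)\cap V_{\kappa+2}$.

**Definition.** A 2-extender $E$ on $\kappa$ is a *repeat extender* if for every $Z\subseteq V_\kappa$ there is a 2-extender $F\in M_E$ on $\kappa$ with $F[Z]=E[Z]$.

This is a version of the repeat points of Radin and Mitchell.

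**Main Theorem.** *The following are equiconsistent.*

(a) *For some $\kappa$, $2^\kappa=\kappa^{++}$ and a normal ultrafilter over $\kappa$ is generated by $\kappa^+$ sets.*

(b) *For some $\kappa>\omega$, a nonprincipal $\kappa$-complete ultrafilter over $\kappa$ is generated by fewer than $2^\kappa$ sets.*

(c) *For some $\kappa$, a normal ultrafilter over $\kappa$ has a $\pi$-base of size less than $2^\kappa$.*

(d) *There is a repeat extender.*

Statement (d) lies strictly between $\mathcal P^2(\kappa)$- and $\mathcal P^3(\kappa)$-hypermeasurability. If $E$ is a repeat extender, then $\kappa$ is $\mathcal P^2(\kappa)$-hypermeasurable in $M_E$, so it is a limit of such cardinals. On the other side, let $i:V\to N$ have critical point $\kappa$, and suppose that the 2-extender $E$ derived from $i$ belongs to $N$. This holds if $V_{\kappa+3}\subseteq N$. For each $Z$, $N$ has a 2-extender $F$ with $F[Z]=i(Z)\cap V_{\kappa+2}$, namely $E$. The factor map $M_E\to N$ pulls this statement back to $M_E$. So $E$ is a repeat extender, also in $N$, and this reflects below $\kappa$.

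Section 1 contains the forcing construction. Section 2 studies iterations of the core model, and Section 3 applies this to get the lower bound. Section 1 is independent of the other two. When sets are coded, we use a pairing function which does not raise infinite ranks, and write $(y)_z=\{Y\mid\langle z,Y\rangle\in y\}$ for the *sections* of $y$.

## 1. A Small Base From a Repeat Extender

**Theorem 1.1.** *Assume GCH, and that the 2-extenders on each cardinal are linearly ordered by the Mitchell order. Let $E$ be a repeat extender on $\kappa$. Then in a generic extension $2^\kappa=\kappa^{++}$ and a normal ultrafilter over $\kappa$ is generated by $\kappa^+$ sets.*

The forcing is a variant of the extender-based Magidor–Radin forcing of Merimovich [Me], and Lemmas 1.5 and 1.6 adapt the usual proof of the Prikry property. The new point is to use the sets $E[Z]$ themselves as coordinates. The generic function at $E[Z]$ marks the points of the Radin sequence which come from extenders agreeing with $E$ on $Z$. These $\kappa^+$ sets of points will generate the ultrafilter.

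Let $j=j_E$ and $M=M_E$. For inaccessible $\alpha\le\kappa$, let $I_\alpha=V_{\alpha+3}\cap M$ and let $\mathcal E_\alpha$ be the set of 2-extenders on $\alpha$ which belong to $M$.

**Definition 1.2.** Let $d\subseteq I_\alpha$, $|d|\le\alpha$. A *$d$-object* $\nu$ consists of an inaccessible $\bar\nu<\alpha$ and a one-to-one partial function from $d$ to $V_{\bar\nu+3}$ of size at most $\bar\nu$. The function is also denoted by $\nu$.

Let $F\in\mathcal E_\alpha$, or $F=E$ if $\alpha=\kappa$. Let $m_F(d)$ be the $j_F(d)$-object with cardinal $\alpha$ which sends $j_F(x)$ to $x$ for $x\in d\cap M_F$. Put
$$F(d)=\{X\mid m_F(d)\in j_F(X)\}.$$
A set of $d$-objects is *large* if it is in $F(d)$ for every $F\in\mathcal E_\alpha$.

Write $\mu\prec\nu$ if $\bar\mu<\bar\nu$ and $\operatorname{dom}\mu\subseteq\operatorname{dom}\nu$. Put
$$A{\downarrow}\nu=\{\mu\nu^{-1}\mid\mu\in A,\ \mu\prec\nu\},\qquad A{\uparrow}\nu=\{\mu\in A\mid\bar\mu>\bar\nu\},$$
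where $\mu\nu^{-1}$ is a $\operatorname{ran}\nu$-object with cardinal $\bar\mu$. Then
$$j_F(A){\downarrow}m_F(d)=\{\mu\in A\mid\operatorname{dom}\mu\subseteq M_F\}.\tag{1}$$
If $A$ is large, this set is large in the sense of $M_F$.

Call $A$ *thin* if for some $e:\alpha\to I_\alpha$ every $\nu\in A$ has $\operatorname{dom}\nu\subseteq e''\bar\nu$. There are large thin sets, and a thin set has fewer than $\alpha$ objects with any given cardinal. So large sets are closed under diagonal intersections indexed by finite sequences from a thin set.

The next lemma is the form in which the repeat property is used.

**Lemma 1.3.** *Let $d\subseteq I_\kappa$, $|d|\le\kappa$ and $Y\in E(d)$. There is $Z\subseteq V_\kappa$ such that $Y\in F(d)$ whenever $F\in\mathcal E_\kappa$ and $F[Z]=E[Z]$. In particular, every large set is in $E(d)$.*

**Proof.** We may assume $d\ne\emptyset$. Let $e:\kappa\to d$ be onto. Then $e\in M$, so $e=j(g)(b)$ with $g:V_\kappa\to V_\kappa$ and $b\in V_{\kappa+2}$. If $g(c)\in{}^\beta V_{\beta+3}$, let $\nu_c$ consist of $\beta$ and the pairs $\langle e(i),g(c)(i)\rangle$, $i<\beta$. Let $Z$ code the sets
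$$\{\langle c,\beta\rangle\mid g(c)\in{}^\beta V_{\beta+3}\},\qquad\{\langle c,i,y\rangle\mid y\in g(c)(i)\},\qquad\{c\mid\nu_c\in Y\}.$$
Suppose $F[Z]=E[Z]$. The first two sets give $j_F(g)(b)=e$, so $d\subseteq M_F$. The third then gives $m_F(d)\in j_F(Y)$. For the last assertion, apply this to the complement of a large set. $\square$

**Definition 1.4.** A *block* is a triple $u=(\alpha,f,A)$, where $f:d\to V_\alpha$, $d\subseteq I_\alpha$, $|d|\le\alpha$, and $A$ is a large set of $d$-objects. A condition in $\mathbb R_\alpha$ is a finite sequence of blocks with increasing cardinals, the last being $\alpha$. The objects of each block must have cardinals above that of the preceding block.

The order is generated by two operations, and $q\ge p$ means that $q$ is stronger.

(a) *Direct extension.* $(\alpha,f',A')\ge^*(\alpha,f,A)$ if $f'\supseteq f$ and $\nu{\restriction}\operatorname{dom}f\in A$ for all $\nu\in A'$. For conditions, $\ge^*$ is defined blockwise.

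(b) *Adding an object.* An object $\nu\in A$ *can be added* to $(\alpha,f,A)$ if $(\bar\nu,f\nu^{-1},A{\downarrow}\nu)$ is a block. Adding it replaces $(\alpha,f,A)$ by the two blocks
$$(\bar\nu,f\nu^{-1},A{\downarrow}\nu),\qquad(\alpha,f_\nu,A{\uparrow}\nu).$$
Here $f_\nu(x)=\langle\bar\nu,\nu(x)\rangle$ for $x\in\operatorname{dom}\nu$, and $f_\nu(x)=f(x)$ otherwise.

By (1), the objects which can be added form a large set. Write $p+\vec\nu$ for the result of adding the objects $\vec\nu$ successively to the top block of $p$. Write $u_{\vec\nu}$ for the top block of $u+\vec\nu$, and $f_{\vec\nu}$ for its function. Two rules follow from the definition.

(i) If $u'\ge^*u=(\alpha,f,A)$ and $\nu$ can be added to $u'$, then $u'+\nu\ge^*u+(\nu{\restriction}\operatorname{dom}f)$.

(ii) If $\mu\prec\nu$, then $u+\langle\mu,\nu\rangle$ is the result of adding $\mu\nu^{-1}$ to the lower block of $u+\nu$. One is defined iff the other is.

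Hence every extension of $r^\frown u$ is a direct extension of some $r'{}^\frown(u+\vec\nu)$ with $r'\ge r$. The forcing above $r^\frown u$ is the product of the forcings above $r$ and above $u$. Also, $\le^*$-increasing sequences of fewer than $\alpha$ blocks on $\alpha$ have upper bounds.

**Lemma 1.5.** *Let $P(t,v)$ be a property of $t\in V_\alpha$ and of blocks $v$ on $\alpha$ which is preserved by direct extensions of $v$. Every block $u$ on $\alpha$ has a direct extension $u^*=(\alpha,f^*,A^*)$, with $A^*$ thin, satisfying the following. Suppose that $\vec\nu$ can be added to $u^*$, that $\beta$ is its last cardinal (or $0$), and that $t\in V_{\beta+\omega}$. If $P(t,v)$ for some $v\ge^*u^*_{\vec\nu}$, then $P(t,u^*_{\vec\nu})$.*

**Proof.** Let $\mathbb C$ be the set of functions occurring in blocks on $\alpha$, ordered by inclusion. Take $N\prec H(\Theta)$ of size $\alpha$, closed under ${<}\alpha$-sequences and containing all the parameters. Let $f^*$ be the union of an increasing $\alpha$-sequence from $\mathbb C\cap N$ which starts with the function of $u$ and meets every dense open set in $N$. All $\operatorname{dom}f^*$-objects are in $N$.

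Given $\vec\nu$ and $t$, consider the functions $g$ whose domain includes the domains of $\vec\nu$ and which satisfy one of the following:

- $P(t,(\alpha,g_{\vec\nu},B))$ holds for some $B$;
- $P(t,(\alpha,g',B))$ fails for all $g'\supseteq g_{\vec\nu}$ and all $B$.

They form an open set in $N$. It is dense, since for $g'\supseteq g_{\vec\nu}$ the function $g''=g\cup(g'\setminus g_{\vec\nu})$ has $g''_{\vec\nu}=g'$. So $f^*$ is in it. Choose a witness $B$ whenever the first alternative holds for $f^*$. Let $A^*$ be the diagonal intersection of these sets, taken inside a large thin set which projects into the set of $u$. $\square$

**Lemma 1.6.** *Every statement $\sigma$ is decided by a direct extension of any given one-block condition $u\in\mathbb R_\alpha$.*

**Proof.** Apply Lemma 1.5 to the property "$t^\frown v$ is a condition deciding $\sigma$", and let $d^*=\operatorname{dom}f^*$. A *stem* is a pair $(\vec\nu,t)$ where $t$ directly extends the part of $u^*+\vec\nu$ below the top block. It is *decisive* if $t^\frown u^*_{\vec\nu}$ decides $\sigma$.

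Given a stem, let $X^+$ be the set of $\nu$ for which there is a block $s_\nu$ such that $(\vec\nu^\frown\nu,\,t^\frown s_\nu)$ is a stem deciding $\sigma$ positively. Define $X^-$ in the same way.

**Claim.** If $X^+$ or $X^-$ is in $F(d^*)$ for some $F\in\mathcal E_\alpha$, then $(\vec\nu,t)$ is decisive.

The claim implies the lemma. Shrink $A^*$ by a diagonal intersection so as to avoid $X^+\cup X^-$ above every stem which is not decisive. Take an extension of the resulting block which decides $\sigma$. Its stem is decisive by the choice of $u^*$. It stays decisive when its last object and last block are removed. So the empty stem is decisive.

**Proof of the Claim.** Say $X^+\in F(d^*)$, and let $v=u^*_{\vec\nu}=(\alpha,f_0,A_0)$. Let $(\alpha,g,B)=j_F(s)_{m_F(d^*)}$. This is a block of $M_F$ with $g\supseteq f_0{\restriction}M_F$. Shrink $B$ in $M_F$ to a thin set. Put $f'=f_0\cup g$ and $d'=\operatorname{dom}f'$. Define three sets of $d'$-objects.

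- $A_<$ consists of the members of $B$ which can be added to $(\alpha,g,B)$.
- $A_=$ consists of the $\nu$ such that $\nu{\restriction}d^*\in X^+$, $\operatorname{dom}\nu\subseteq\operatorname{dom}g$, $\mu\prec\nu$ for all $\mu\in B$ with $\bar\mu<\bar\nu$, and $(\bar\nu,g\nu^{-1},B{\downarrow}\nu)\ge^*s_{\nu\restriction d^*}$.
- $A_>$ consists of the $\nu$ such that $A_={\downarrow}\nu\in F'(\operatorname{ran}\nu)$ for some $F'\in\mathcal E_{\bar\nu}$.

By (1), these sets belong to $F'(d')$ when $F'\in M_F$, $F'=F$ and $F\in M_{F'}$ respectively. By linearity their union is large. Let $A'$ be the part of the union which projects into $A_0$, and let $v'=(\alpha,f',A')$. By the choice of $u^*$ it suffices to show that $t^\frown v'\Vdash\sigma$.

Let $q\ge^*t'{}^\frown(v'+\vec\mu)$ with $t'\ge t$. Extending $q$, we may assume that some $\nu=\mu_i$ is in $A_=$ and all earlier $\mu_l$ are in $A_<$. Indeed, if all $\mu_l$ are in $A_<$, add to the top block an object projecting into $A_=$. If the first $\mu_i\notin A_<$ is in $A_>$, add to its block an object projecting into $A_={\downarrow}\mu_i$, and use (i) and (ii).

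Now $\mu_l\prec\nu$ for $l<i$. By (ii), the blocks of $v'+\vec\mu$ up to $\bar\nu$ have the same cardinals and functions as those of
$$(\bar\nu,g\nu^{-1},B{\downarrow}\nu)+\langle\mu_l\nu^{-1}\mid l<i\rangle.$$
Shrinking the large sets of $q$ in these blocks gives an extension of $t^\frown s_{\nu\restriction d^*}{}^\frown v_{\nu\restriction d^*}$, and that condition forces $\sigma$. $\square$

We force over $V$ with $\mathbb R_\kappa$. Let $d^q$ denote the domain of the top function of $q$.

**Lemma 1.7.** *Let $\dot h$ be a name for a regressive function on $\kappa$. For densely many $q$ there are $\xi<\kappa$ and $Y\in E(d^q)$ such that $q+\nu\Vdash\dot h(\bar\nu)=\xi$ for all $\nu\in Y$.*

**Proof.** Let $P(\beta,v)$ say that $r^\frown v$ is a condition deciding $\dot h(\beta)$ for densely many $r\in\mathbb R_\beta$. Every block $v$ on $\kappa$ with objects above $\beta$ has a direct extension with this property. To see this, force first above $v$ and then with $\mathbb R_\beta$. For each $r\in\mathbb R_\beta$ and $\xi<\beta$, use Lemma 1.6 to decide whether $r$ forces $\dot h(\beta)=\xi$ over the first extension. This takes fewer than $\kappa$ steps.

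Given $r^\frown u$, Lemma 1.5 therefore gives $u^*=(\kappa,f^*,A^*)\ge^*u$ with $P(\bar\nu,u^*_\nu)$ for every $\nu$ which can be added. Let $d^*=\operatorname{dom}f^*$. By Lemma 1.3, $m_E(d^*)$ can be added to $j(u^*)$. Let $w$ be the resulting top block. By elementarity there are $q\ge r^\frown u^*$ and $\xi<\kappa$ such that in $M$
$$q^\frown w\Vdash j(\dot h)(\kappa)=\xi.$$

By (1), $j(q)+m_E(d^q)$ has the form $q^\frown w'$. The top function of $j(q)$ disagrees with $j(f^*)$ only on $j''d^*$, and there both are overwritten by $m_E$. Also $j''d^q\cap j(d^*)=j''d^*$. So $w'\ge^*w$, and $j(q)+m_E(d^q)$ forces $j(\dot h)(\kappa)=\xi$. This gives $Y$. $\square$

Let $G$ be generic and $x\in I_\kappa$. The *thread* of $x$ in a condition $p$ starts from $\langle\kappa,x\rangle$. From $\langle\alpha,y\rangle$ it passes to $f(y)$, provided $p$ has a block $(\alpha,f,A)$ with $y\in\operatorname{dom}f$. First coordinates decrease along a thread. Extending $p$ can only prolong the thread or insert pairs into it. So the pairs $\langle\alpha,y\rangle$, $\alpha<\kappa$, which lie on the thread of $x$ in some $p\in G$ form a partial function $G_x$.

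Suppose that $u=(\kappa,f,A)$, $x\in\operatorname{dom}f$ and $q\ge^*r^\frown(u+\vec\mu)$. Then:

$(*)$ the pairs between $\langle\kappa,x\rangle$ and $f(x)$ on the thread of $x$ in $q$ are exactly the $\langle\bar\mu_i,\mu_i(x)\rangle$ with $x\in\operatorname{dom}\mu_i$.

For $Z\subseteq V_\kappa$ in $V$ define
$$A_Z=\{\alpha<\kappa\mid G_{E[Z]}(\alpha)=Z\cap V_{\alpha+2}\}.$$
If $E[Z]\in d$, then the set of $\nu$ with $\nu(E[Z])=Z\cap V_{\bar\nu+2}$ is in $F(d)$ iff $F[Z]=E[Z]$. Some $F\in\mathcal E_\kappa$ satisfies this, so $A_Z$ is unbounded by density.

**Lemma 1.8.** *Let $q\in\mathbb R_\kappa$ and $Y\in E(d^q)$. There are $Z$ and $q'\ge^*q$ such that $q'$ forces that every large enough $\alpha\in A_Z$ equals $\bar\nu$ for some $\nu\in Y$ with $q+\nu\in G$.*

**Proof.** Let $d=d^q$. We may assume that $e:\kappa\to d$ is onto and that $\operatorname{dom}\nu=e''\bar\nu$ for all $\nu\in Y$. Take $Z$ from Lemma 1.3 and let $x=E[Z]$. The $(d\cup\{x\})$-objects $\mu$ with the following two properties form a large set:

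- $d\cap\operatorname{dom}\mu\subseteq e''\bar\mu$;
- if $\mu(x)=Z\cap V_{\bar\mu+2}$, then $\mu{\restriction}d\in Y$.

Let $q'\ge^*q$ have a top block $(\kappa,f',A')$ with domain $d\cup\{x\}$ and only such objects.

Suppose $q'\in G$ and $\alpha\in A_Z$ is above the rank of $f'(x)$. Take an extension of $q'$ in $G$ witnessing $\alpha\in A_Z$, and let $\vec\mu$ be the objects added to the top block of $q'$. By $(*)$, $\alpha=\bar\mu_i$ and $\mu_i(x)=Z\cap V_{\alpha+2}$ for some $i$. So $\nu=\mu_i{\restriction}d\in Y$, and $\mu_l{\restriction}d\prec\nu$ for $l<i$. By (i) and (ii), $q+\nu\in G$. $\square$

**Proof of Theorem 1.1.** Given $Z_0,Z_1$, apply Lemma 1.8 to conditions with $E[Z_0],E[Z_1]\in d^q$ and to the set of $\nu$ with $\nu(E[Z_i])=Z_i\cap V_{\bar\nu+2}$ for $i<2$. By density, $A_{Z_0}\cap A_{Z_1}$ contains a tail of some $A_Z$. So the tails of the sets $A_Z$ generate a filter $W$. By Lemmas 1.7 and 1.8, every regressive function on $\kappa$ is constant on a set in $W$. Hence $\kappa$ is measurable in $V[G]$ and $W$ is a normal ultrafilter. It has a base indexed by $(\kappa^+)^V$.

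Conditions with the same lower part and compatible top functions are compatible. By GCH and the $\Delta$-system lemma, $\mathbb R_\kappa$ is $\kappa^{++}$-c.c. It preserves $\kappa^+$, since $W$ cannot be generated by $\kappa$ sets.

For $x\ne x'$ in $I_\kappa$, Lemma 1.3 lets us add densely often an object with both in its domain. So the $G_x$ are distinct, and $2^\kappa\ge\kappa^{++}$. Equality follows from the chain condition and $|\mathbb R_\kappa|=\kappa^{++}$. $\square$

## 2. Iterations of the Core Model

In this section and in the proof of Theorem 3.1 we assume that there is no sharp for a model with a strong cardinal. Let $K$ be the core model. Its levels are indexed in Jensen's way, so its total extenders are those of the expanded sequence of [GM, §1.1]. See [Fu] for the translation between indexings. We use the following standard facts ([GM, §1], [Ze, Chapters 8 and 9]).

**(K1)** $K$ is iterable and satisfies GCH, and its levels are sound and solid. Let $E(\delta,\beta)$, $\beta<o(\delta)$, list its total extenders with critical point $\delta$. If $F=E(\delta,\beta)$ and $N=\operatorname{Ult}(K,F)$, then:

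- $N$ and $K$ have the same levels below $j_F(\delta)$;
- the extenders of $N$ on $\delta$ are the $E(\delta,\beta')$, $\beta'<\beta$;
- $F{\restriction}(\delta^{++})^N$ either has ultrapower $N$ or belongs to $N$.

**(K2)** Successor cardinals of $K$ above $\omega_2$ have uncountable cofinality.

**(K3)** Every elementary embedding of $K$ into a transitive class is the map of a linear iteration by total extenders, with increasing critical points.

**(K4)** (Condensation, [Ze, 9.3.2].) Let $N$ be a level of $K$ and $\bar N\in N$ a sound premouse. Suppose there is a $\Sigma_0^{(n)}$-preserving and cardinal preserving embedding $\bar N\to N$ with critical point $\xi\ge\rho_{n+1}(\bar N)$. If no extender is indexed at $\xi$, then $\bar N$ is a level of $K$.

By (K3), every 2-extender of $K$ is one of the $E(\delta,\beta)$. So these are linearly ordered by the Mitchell order, and Theorem 1.1 applies in $K$ as soon as $K$ has a repeat extender.

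**For the rest of this section we assume that $K$ has no repeat extender.**

Then the second alternative in the last clause of (K1) never occurs. Otherwise the argument following the Main Theorem would make the restriction a repeat extender of $N$, and $N\equiv K$. So we may identify $F=E(\delta,\beta)$ with
$$\{(Y,a)\mid Y\in V^K_{\delta+1},\ a\in j_F(Y)\cap V_{\delta+2}\},$$
and $o(\delta)\le\delta^{+3}$ in $K$. Call $F$ *full* if it is a 2-extender of $K$. If $F$ is not full, it is coded by an element of $V^K_{\delta+2}$.

Fix an ultrapower $j:V\to M$ by a normal measure or a 2-extender on $\kappa$, and let $K'=K^M$. By (K3), $j{\restriction}K$ comes from an iteration with models $K_\zeta$, maps $j_{\eta\zeta}$ and extenders $F_\zeta=E^{K_\zeta}(\kappa_\zeta,\beta_\zeta)$. Only the part with critical points below $j(\kappa)$ matters, and there $\kappa_\zeta\le j_{0\zeta}(\kappa)$.

The generators of $F_\zeta$ lie below $\lambda_\zeta=(\kappa_\zeta^{++})^{K'}$, and $\beta_\zeta=o^{K'}(\kappa_\zeta)$. The models $K_\zeta$ and $K'$ have the same subsets of $\kappa_\zeta$ and the same levels below $(\kappa_\zeta^{+\omega})^{K'}$. The map $j_{\eta\zeta}$ is continuous at ordinals whose cofinality in $K_\eta$ is below $\kappa_\eta$ or is a successor cardinal. Unmarked cofinalities and stationarity refer to $V$.

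**Lemma 2.1.** *No $F_\zeta$ belongs to $M$.*

**Proof.** Let $F=F_\zeta$. The map $j_F$ embeds $K_{\zeta+1}$ into $\operatorname{Ult}(K_{\zeta+1},j_F(F))$. Copy the rest of the iteration along this map. We get an embedding of $K'$ into an iterate of $K$ which agrees with $j_F$ on subsets of $\kappa_\zeta$. So $\operatorname{Ult}(K',F)$ is well founded. If $F\in M$, apply (K3) in $M$ to this ultrapower map. The first extender used is $F$. So $F\in K'$, and hence $F\in K_{\zeta+1}$, which is impossible. $\square$

**Lemma 2.2.** *There is no repeat extender in $V$.*

**Proof.** Suppose $j=j_E$ for a repeat extender $E$. Since $V_{\kappa+2}\subseteq M$, Lemma 2.1 shows that $F_0$ is full. Given $Z\in V^K_{\kappa+1}$, take a 2-extender $F\in M$ with $F[Z]=E[Z]$. By the same argument in $M$, the first extender $G$ of $j_F{\restriction}K'$ is full in $K'$. Then $G\in K_1$ and $G[Z]=F_0[Z]$. So $F_0$ is a repeat extender of $K$. $\square$

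For a limit stage $\zeta$ put
$$\delta_\zeta=\sup_{\eta<\zeta}\kappa_\eta,\qquad L_\zeta=\{\eta<\zeta\mid j_{\eta\zeta}(\kappa_\eta)=\delta_\zeta\}.$$
Call $\zeta$ *good* if $L_\zeta$ is unbounded in $\zeta$. Then $L_\zeta$ is a club. Each of its limit points $\eta$ is good, with $\delta_\eta=\kappa_\eta$ and $L_\eta=L_\zeta\cap\eta$.

Fix a regular cardinal $\theta\ge\kappa^{++}$.

**Lemma 2.3.** (a) *If $\mu$ is regular in $K_\zeta$ and $\sup_{\eta<\zeta}\lambda_\eta<\mu\le j_{0\zeta}((\kappa^+)^K)$, then $\operatorname{cf}\mu\le\kappa^+$.*

(b) *If $\mu<j(\kappa)$ is regular in $K'$ and $\operatorname{cf}\mu=\theta$, then either $\mu=\lambda_\eta$ for some $\eta$, or $\mu=\delta_\zeta$ for a good $\zeta$.*

**Proof.** (a) Each ordinal below $\mu$ is $j_{0\zeta}(f)(b)$, where $f:[\kappa]^{<\omega}\to(\kappa^+)^K$ is in $K$ and $b$ is a finite subset of $\sup_{\eta<\zeta}\lambda_\eta$. There are at most $\kappa^+$ such $f$, and each gives a bounded subset of $\mu$.

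(b) Let $\zeta$ be least such that $\kappa_\zeta\ge\mu$ or the iteration ends at $\zeta$. By (a), $\sup_{\eta<\zeta}\lambda_\eta\ge\mu$. If $\kappa_\eta<\mu\le\lambda_\eta$ for some $\eta$, then $\mu=\lambda_\eta$, since (a) excludes $(\kappa_\eta^+)^{K_\eta}$.

Otherwise $\mu=\delta_\zeta$. Write $\mu=j_{\eta\zeta}(\mu_\eta)$ for large $\eta$, so $\mu_\eta\ge\kappa_\eta$. If $\mu_\eta>\kappa_\eta$ for all large $\eta$, then $j_{\eta\zeta}$ is continuous at $\mu_\eta$ for large $\eta$. This contradicts (a). $\square$

Next we recover part of the iteration inside $M$. Reading extenders off countable sequences of indiscernibles is a method of Mitchell and Gitik; see [GM].

**Definition 2.4.** Work in $M$, and let $\delta$ be inaccessible in $K'$.

(a) An increasing sequence $\langle\gamma_n\mid n<\omega\rangle$ cofinal in $\delta$ is *fast* if it is almost contained in every club subset of $\delta$ from $K'$.

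(b) Let $B\subseteq\delta$ be unbounded, $a_\xi\in V^{K'}_{\xi+2}$ for $\xi\in B$, and $a\in V^{K'}_{\delta+2}$. The $a_\xi$ *converge* to $a$ if for every sequence $\langle Y_i\mid i<\delta\rangle\in K'$ of subsets of $V_\delta$, all large $\xi\in B$ satisfy
$$\forall i<\xi\ \ (Y_i\cap V_\xi\in a_\xi\iff Y_i\in a).$$

(c) An extender on $\delta$ is *nice* if the $\delta^{++}$ of its ultrapower has uncountable cofinality.

(d) $G=E^{K'}(\delta,\beta)$ is *approximable* if there are a fast sequence $\langle\gamma_n\rangle$ and extenders $G_n$ of $K'$ on $\gamma_n$ with the following property. For each $(Y,a)\in G$, some $a_n$ converge to $a$ along $\langle\gamma_n\rangle$ and satisfy $(Y\cap V_{\gamma_n},a_n)\in G_n$ for all large $n$.

(e) $u(\delta)=\sup\{\beta+1\mid E^{K'}(\delta,\beta)\text{ is nice and approximable}\}$.

For good $\zeta$, let $u_\zeta$ be the least ordinal which exceeds $j_{\eta\zeta}(\beta_\eta)$ for all large $\eta\in L_\zeta$. The function $u$ is definable in $M$, while $u_\zeta$ is defined from the iteration. We show that they often agree.

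**Lemma 2.5.** *Let $\zeta$ be good, $\operatorname{cf}\zeta=\omega$ and $\delta=\delta_\zeta$.*

(a) *A cofinal sequence $\langle\gamma_n\rangle$ is fast iff for all large $n$, $\gamma_n=\kappa_{\eta_n}$ with $\eta_n\in L_\zeta$.*

(b) *Along such a sequence, the $a_n$ converge to $a$ iff $j_{\eta_n\zeta}(a_n)=a$ for all large $n$.*

(c) *If $\kappa_\zeta=\delta$, then $\beta_\zeta\ge u_\zeta$.*

(d) *$u(\delta)\le u_\zeta$. If $\beta<o^{K'}(\delta)$ and $\beta<j_{\eta\zeta}(\beta_\eta)$ for cofinally many $\eta\in L_\zeta$, then $E^{K'}(\delta,\beta)$ is approximable.*

**Proof.** We use a consequence of (K2) in $M$: if $\rho\ge\kappa$ is inaccessible in $K'$, then countably many members of $V^{K'}_{\rho+1}$ always occur in a single $\rho$-sequence from $K'$.

(a) Every club from $K'$ is in the range of $j_{\eta\zeta}$ for large $\eta\in L_\zeta$, and then contains $\kappa_\eta$. For the converse let $\eta^*=\min L_\zeta$, and suppose that $\gamma\in(\kappa_{\eta^*},\delta)$ is not of the stated form. We find a club $C\subseteq\kappa_{\eta^*}$ in $K'$ with $\gamma\notin j_{\eta^*\zeta}(C)$.

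We may assume that $\gamma$ is a limit cardinal of $K'$. Let $\eta$ be least with $\kappa_\eta\ge\gamma$. Then $\gamma<j_{\eta^*\eta}(\kappa_{\eta^*})$. So $\gamma=j_{\eta^*\eta}(f)(b)$ for some $f:[\kappa_{\eta^*}]^{<\omega}\to\kappa_{\eta^*}$ and finite $b\subseteq\gamma$. Thus $\gamma$ is not closed under $j_{\eta^*\zeta}(f)$, which gives $C$. A diagonal intersection gives one $C$ for countably many such $\gamma$.

(b) The implication from right to left is elementarity. Suppose $j_{\eta_n\zeta}(a_n)\ne a$ for infinitely many $n$. For large such $n$, the difference is witnessed by a set in the range of $j_{\eta_n\zeta}$. Put these witnesses into one sequence $\vec Y\in K'$. For large $n$, $\vec Y$ is in that range too, so the least index of the $n$-th witness is below $\gamma_n$. Thus $\vec Y$ refutes convergence.

(c) Otherwise there is a cofinal sequence $\langle\eta_n\rangle$ from $L_\zeta$ such that $G_n=j_{\eta_n\zeta}^{-1}(F_\zeta)$ has index at most $\beta_{\eta_n}$. Let $\gamma_n=\kappa_{\eta_n}$. By (b), $(Y,a)\in F_\zeta$ iff some $a_n$ converge to $a$ and $(Y\cap V_{\gamma_n},a_n)\in G_n$ for large $n$. Each $G_n$ either belongs to $K'$ or equals $F_{\eta_n}$. In the second case, for large $n$, the last condition just says $a_n\in Y$. Since ${}^\omega M\subseteq M$, this defines $F_\zeta$ in $M$, contrary to Lemma 2.1.

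(d) For the second assertion, take the preimages of the extender and use (b).

For the first, let $G=E^{K'}(\delta,\beta)$ be nice and approximated by the $G_n$. Put $G'_n=j_{\eta_n\zeta}(G_n)$. By (a) and (b), each member of $G$ is in $G'_n$ for all large $n$.

Countably many pairs from $G$ follow from a single one. Indeed, list their first coordinates in a sequence $\langle Y_i\mid i<\delta\rangle\in K'$. By niceness, their second coordinates are sections of one $y$ in the $V_{\delta+2}$ of the ultrapower. Let
$$a=\langle y,\{\langle i,z\rangle\mid(y)_z\in j_G(Y_i)\}\rangle,$$
and let $Y$ be the set of $\langle y',w\rangle\in V_\delta^{K'}$ such that $(y')_z\in Y_i$ whenever $\langle i,z\rangle\in w$. Then $(Y,a)\in G$, and any extender containing $(Y,a)$ contains the given pairs.

Hence $G\subseteq G'_n$ for all large $n$. Such a $G'_n$ cannot precede $G$. If it did, its second coordinates would all occur in $G$, and the inclusion would be an equality. So $\beta<j_{\eta_n\zeta}(\beta_{\eta_n})<u_\zeta$ for large $n$. $\square$

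**Lemma 2.6.** *Let $\zeta$ be good and $\operatorname{cf}\zeta=\theta$. There are a club $C\subseteq L_\zeta$ and a continuous, increasing, cofinal $c:C\to u_\zeta$ such that for $\eta\in C$ of cofinality $\omega$,*
$$u(\kappa_\eta)=u_\eta\le\beta_\eta\qquad\text{and}\qquad\sup j_{\eta\zeta}''u_\eta=c(\eta).$$

**Proof.** For $\eta\in L_\zeta$ put $b_\eta=j_{\eta\zeta}(\beta_\eta)$. Discard an initial segment of $L_\zeta$ so that all $b_\eta$ are below $u_\zeta$. Every tail still has $\sup(b_\eta+1)=u_\zeta$. Let $L^*$ be the set of limit points of $L_\zeta$ of cofinality $\omega$. By Lemma 2.5(c), if $\eta\in L^*$ then $b_\eta>b_{\eta'}$ for all large $\eta'\in L_\eta$.

If $\operatorname{cf}u_\zeta<\theta$, we could find $\eta\in L^*$ such that every tail of $L_\eta$ already reaches $u_\zeta$. Then $b_\eta\ge u_\zeta$, which is false. So $\operatorname{cf}u_\zeta=\theta$, and the $b_\eta$ with $\eta\in L^*$ are cofinal in $u_\zeta$.

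Let $c(\eta)=\sup_{\eta'<\eta}b_{\eta'}$. For club many $\eta$ this supremum is not attained, and it is also the supremum over every tail of $L^*\cap\eta$. For such $\eta\in L^*$, $u_\eta$ is the supremum of the indices of the extenders $j_{\eta'\eta}(F_{\eta'})$, $\eta'\in L^*\cap\eta$.

By Lemma 2.5(c),(d), it remains to see that these extenders are nice. By (K2), $\operatorname{cf}\lambda_{\eta'}>\omega=\operatorname{cf}\kappa_{\eta'}$. So the cofinality of $\lambda_{\eta'}$ in $K_{\eta'}$ is not $\kappa_{\eta'}$, and $j_{\eta'\eta}$ is continuous at $\lambda_{\eta'}$. $\square$

We also need a function which recognizes the true $\delta^{++}$ and $\delta^{+3}$. In $K$, for inaccessible $\delta$, let $P_\delta$ be the set of non-cardinals $\xi>\delta^+$ such that
$$K|\xi\models\mathrm{ZFC}^-+\text{“the largest cardinal is }\delta^+\text{ or }\delta^{++}\text{”}.$$
The next lemma is the interpolation argument from the constructions of square sequences by Jensen and by Schimmerling and Zeman [SZ], in the case without protomice.

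**Lemma 2.7.** *In $K$ there is a definable function $s$ on $P_\delta$ with the following properties.*

(a) *$s(\xi)$ depends only on the first level collapsing $\xi$. It is at most the largest cardinal of $K|\xi$, and it has the same cofinality as $\xi$.*

(b) *Suppose that $\xi^*$ is not a cardinal, and that its cofinality is uncountable and not the successor of a limit cardinal. Then $s$ is not constant on a stationary subset of $P_\delta\cap\xi^*$.*

**Proof.** Work in $K$. Let $\tau$ be the largest cardinal of $K|\xi$. Let $N$ be the first level of height at least $\xi$ with $\rho_\omega(N)\le\tau$, say $\rho_{n+1}(N)\le\tau<\rho_n(N)$. Let $R$ be its $n$-th reduct and $p$ the part of the standard parameter above $\tau$. By soundness, the $\Sigma_1$ Skolem function with parameter $p$ gives a partial map $h$ from $\tau$ onto $R$. Let $|\iota|$ be the first stage of $R$ at which $h(\iota)$ is seen to be defined. Put
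$$D=\{\iota\in\operatorname{dom}h\mid|\iota'|<|\iota|\text{ for all }\iota'\in\iota\cap\operatorname{dom}h\},\qquad s(\xi)=\operatorname{otp}D.$$
Let $H_\sigma=\{h(\iota)\mid|\iota|<\sigma\}$ and $\xi_\sigma=\sup(H_\sigma\cap\xi)$. For $\sigma$ below the height of $R$, the $\xi_\sigma$ are below $\xi$ and converge continuously to it. So $\xi$, the height of $R$ and $s(\xi)$ have the same cofinality. This proves (a).

For (b), suppose $s$ is constant on a stationary subset of $P_\delta\cap\xi^*$. By pressing down, the largest cardinal of $K|\xi$ is bounded on a stationary part of it. There it is eventually nonincreasing, hence eventually equal to some $\tau$. So $\tau$ is the largest cardinal of $K|\xi^*$. Define $N,n,R,p,h,D,H_\sigma,\xi_\sigma$ for $\xi^*$ as above.

For club many $\sigma$, $H_\sigma\cap\xi^*=\xi_\sigma$, and $H_\sigma$ is the $\Sigma_1$ hull of $\tau\cup p$ in $R|\sigma$. By downward extension of embeddings, its collapse is the $n$-th reduct of a structure $N_\sigma$ with a $\Sigma_0^{(n)}$-preserving, cardinal preserving embedding into $N$.

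This structure can fail to be a premouse only if $n=0$, $N$ has a top extender, and the collapse of this extender is not total. Let $\mu$ be its critical point. If $\mu\le\delta$, then the height of $N$ has cofinality $\mu^+$, which is excluded. Otherwise $\mu>\tau$. Then each $H_\sigma$ is bounded in $(\mu^+)^N$, and totality holds for club many $\sigma$.

The code of $N_\sigma$ is in $N$, so $N_\sigma\in N$ and $\rho_\omega(N_\sigma)=\tau$. For large $\sigma$ the range of the embedding contains the solidity witnesses of $N$ above $\tau$. Then $N_\sigma$ is sound, and $p$ collapses to its standard parameter. No extender is indexed at $\xi_\sigma$, because the largest cardinal of $K|\xi_\sigma$ is a successor there. By (K4), $N_\sigma$ is a level of $K$. So it is the first level collapsing $\xi_\sigma$.

If moreover $\sigma$ is a limit point of $\{|\iota|\mid\iota\in D\}$, then the set $D$ computed for $N_\sigma$ is $\{\iota\in D\mid|\iota|<\sigma\}$. These initial segments of $D$ have distinct order types. So $s$ is one-to-one on the members of $P_\delta$ in a club, a contradiction. $\square$

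**Corollary 2.8.** *Let $\delta<j(\kappa)$ be inaccessible in $K'$. Let $Q$ be $K'$, or a model $K_\zeta$ with the same subsets of $\delta$. If $\operatorname{cf}\xi^*=\theta$ and $s^Q$ is constant on a stationary subset of $P^Q_\delta\cap\xi^*$, then $\xi^*$ is a cardinal of $Q$.*

**Proof.** By Lemma 2.3(b), the $Q$-successor of a limit cardinal $\mu\le\delta$ does not have cofinality $\theta$. So Lemma 2.7(b) applies in $Q$. $\square$

## 3. A Repeat Extender From a Small Base

**Theorem 3.1.** *Suppose there is no sharp for a model with a strong cardinal. If a normal ultrafilter $W$ over $\kappa$ has a $\pi$-base $\mathcal B$ with $|\mathcal B|<2^\kappa$, then $K$ has a repeat extender.*

Assume that $K$ has none, and use the notation of Section 2 for $j=j_W$. We shall find $A\in\mathcal B$ such that at every point of $j(A)\setminus\kappa$ the iteration uses the image of $F_0$. Then $M$ can read $F_0$ off $A$, contrary to Lemma 2.1.

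Any $\kappa$ unbounded sets are split by a single set, so $|\mathcal B|>\kappa$. Let $\theta=|\mathcal B|^+$. Then $\kappa^{++}\le\theta\le2^\kappa<j(\kappa)$, and:

**(B)** If $S\subseteq\theta$ is stationary and $X_\gamma\in W$ for $\gamma\in S$, then some $A\in\mathcal B$ is contained in $X_\gamma$ for stationarily many $\gamma\in S$.

For $x\in M$ fix $f_x$ with $j(f_x)(\kappa)=x$. Take $f_\kappa$ to be the identity, and $f_x$ constant if $x\in\operatorname{ran}j$. For $\alpha<j(\kappa)$ put $\pi_\alpha(x)=j(f_x)(\alpha)$. Given countably many facts true in $M$, Łoś's theorem gives $X\in W$ such that for all $\alpha\in j(X)$ they remain true after $\pi_\alpha$ is applied to the parameters. We say that $X$ *secures* them.

Given sets $X_\gamma\in W$, say that $\alpha$ is *tied* to $S'\subseteq\theta$ if $S'$ is stationary, $\alpha\ge\kappa$, and $\alpha\in j(X_\gamma)$ for all $\gamma\in S'$. "Almost all" means all but nonstationarily many. A point tied to $S'$ is tied to each stationary subset of $S'$. So to prove a statement about almost all $\gamma\in S'$, we may freely shrink $S'$.

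**Lemma 3.2.** *For $\gamma\in(\kappa,\theta)$ of cofinality $\omega$ there are $X_\gamma\in W$ with the following property. If $\alpha$ is tied to $S'$, then on a stationary subset of $S'$ the map $\pi_\alpha$ agrees with a continuous increasing function on $\theta$, and its values lie in $(\alpha,\pi_\alpha(\theta))$.*

**Proof.** Take an injection $t:\theta\to\mathcal P(\kappa)$ in $M$, and an increasing sequence $\langle\gamma_n\rangle$ cofinal in $\gamma$. Let $X_\gamma$ secure the following: $\kappa<\gamma<\theta$; this sequence is increasing with supremum $\gamma$; its $n$-th term is $\gamma_n$, for each $n$; and $t(\gamma)=j(t(\gamma))\cap\kappa$.

Write $\pi=\pi_\alpha$. For $\gamma\in S'$ we get $\pi(t)(\pi(\gamma))=j(t(\gamma))\cap\alpha$. So $\pi$ is one-to-one on $S'$. Let $\delta$ be least such that $S''=\{\gamma\in S'\mid\pi(\gamma)<\delta\}$ is stationary. By injectivity and minimality, $\operatorname{cf}\delta=\theta$. Let $e:\theta\to\delta$ be continuous, increasing and cofinal.

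Since $\pi(\gamma)=\sup_n\pi(\gamma_n)$, we have $\pi(\gamma)\le e(\gamma)$ for almost all $\gamma\in S''$. By Fodor's lemma and the minimality of $\delta$, equality holds for almost all of them. $\square$

For $\xi<\delta^{++}$, let $y(\delta,\xi)$ be the least $y\in V_{\delta+2}$ whose sections list $V_{\delta+2}\cap K|\xi$, all computed in $K$. Put $y_\gamma=y(\kappa,\gamma)$. The main step is the following.

**Lemma 3.3.** *$\theta=(\kappa^{++})^K$. Moreover, there are a stationary $S\subseteq\theta$, sets $X_\gamma\in W$ and functions $h,g_\gamma$ on $\kappa$, for $\gamma\in S$, such that whenever $\alpha$ is tied to $S'\subseteq S$ there is $\zeta$ with*
$$j(h)(\alpha)=\kappa_\zeta=j_{0\zeta}(\kappa),\qquad j(g_\gamma)(\alpha)=j_{0\zeta}(y_\gamma)\ \text{ for almost all }\gamma\in S'.$$
*If $F_0$ is full, then $h$ is the identity.*

**Proof.** Lemma 2.3(b), applied to $\theta$, leaves two cases. In both we start with the sets $X_\gamma$ of Lemma 3.2 and shrink them.

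**Case 1.** $\theta=\lambda_\eta$ for some $\eta$.

As $\theta$ is a cardinal, $\theta=(\kappa_\eta^{++})^{K_\eta}$. By Lemma 2.3(a), $\kappa_\eta=j_{0\eta}(\kappa)$. So $\theta=j_{0\eta}((\kappa^{++})^K)$, and by continuity $\theta=(\kappa^{++})^K$.

Take a stationary $S\subseteq P^{K'}_{\kappa_\eta}\cap\theta$ of points of cofinality $\omega$ on which $s^{K'}$ has a constant value $\varepsilon$. Let $X_\gamma$ secure that, in $K'$, $\kappa_\eta$ is inaccessible, $\theta=\kappa_\eta^{++}$, $\gamma\in P_{\kappa_\eta}$ and $s(\gamma)=\varepsilon$.

Let $\alpha$ be tied to $S'$, and shrink $S'$ as in Lemma 3.2. Let $\delta=\pi_\alpha(\kappa_\eta)$ and $\xi^*=\sup\pi_\alpha''S'$. The set $\pi_\alpha''S'\subseteq P^{K'}_\delta$ is stationary in $\xi^*$, and $s$ is constant on it. By Corollary 2.8, $\xi^*=(\delta^{++})^{K'}$. By Lemma 2.3(b), $\delta=\kappa_\zeta$ and $\xi^*=\lambda_\zeta$ for some $\zeta$.

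Now $s^{K_\zeta}$ agrees with $s^{K'}$ below $\lambda_\zeta$. So Corollary 2.8 also gives $\xi^*=(\delta^{++})^{K_\zeta}$. By Lemma 2.3(a), $\delta=j_{0\zeta}(\kappa)$ and $\xi^*=j_{0\zeta}(\theta)$. Two continuous cofinal maps from $\theta$ to $\xi^*$ agree on a club. Hence
$$\pi_\alpha(\gamma)=\sup j_{0\zeta}''\gamma=j_{0\zeta}(\gamma)$$
for almost all $\gamma\in S'$. So $h=f_{\kappa_\eta}$ and $g_\gamma(\xi)=y(h(\xi),f_\gamma(\xi))$ are as required.

**Case 2.** $\theta=\delta_\zeta$ for a good $\zeta$.

Then $\zeta=\theta$, and $\kappa_\gamma=\gamma$ for club many $\gamma$. We proceed in three steps.

*Step 1: the iteration below $\theta$.* For almost all $\gamma$ of cofinality $\omega$, write $\beta_\gamma=j_{0\gamma}(\varphi_\gamma)(b)$, where $\varphi_\gamma:[\kappa]^{<\omega}\to(\kappa^{+3})^K$ is in $K$ and $b\subseteq\gamma$ is finite. By Fodor's lemma, $b$ is fixed on a stationary set. By Lemma 2.6, $j_{\gamma\theta}(\beta_\gamma)=j_{0\theta}(\varphi_\gamma)(b)$ takes $\theta$ values there. So there are $\theta$ distinct $\varphi_\gamma$, and
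$$\theta=(\kappa^{+k})^K\quad\text{with }k=2\text{ or }k=3.$$

If $u_\theta\le j_{0\theta}(\xi)$ for some $\xi<\theta$, we could take all $\varphi_\gamma$ into $\xi$, and there would be too few of them. So $u_\theta\ge j_{0\theta}(\theta)$. Equality holds, since all $\beta_\gamma$ are below $\theta$. As $u_\theta\le(\theta^{+3})^{K_\theta}$, it follows that $\theta=j_{0\theta}(\kappa)$. Thus $\kappa_\gamma=j_{0\gamma}(\kappa)$ for $\gamma\in L_\theta$.

The function $c$ of Lemma 2.6 agrees on a club with $\gamma\mapsto\sup j_{0\theta}''\gamma$. So for almost all $\gamma$ of cofinality $\omega$,
$$\gamma=\kappa_\gamma=j_{0\gamma}(\kappa),\qquad K|\gamma\prec K|\theta,\qquad u(\gamma)=j_{0\gamma}(\gamma)\le\beta_\gamma.$$
Let $T$ be a stationary set of such $\gamma$ on which $s^K$ has a constant value $\varepsilon$. By Lemma 2.7(a), $\varepsilon<(\kappa^{++})^K$.

For $\gamma\in T$ we have $K'|u(\gamma)=K_\gamma|u(\gamma)\prec K_\gamma|(\gamma^{+k})^{K_\gamma}$. Also $u(\gamma)$ has cofinality $\omega$, so by (K2) it is not a cardinal of $K'$. Let $S$ be the set of members of $T$ which are limit points of $T$. For $\gamma\in S$ choose an increasing sequence $\langle\gamma_n\rangle$ from $T$ cofinal in $\gamma$. The following hold in $M$, and we let $X_\gamma$ secure them.

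(A1) In $K'$, $\gamma$ is inaccessible, and $u(\gamma)$ is a member of $P_\gamma$ of cardinality $\gamma^{+(k-1)}$ and of cofinality below $\gamma$.

(A2) The sequence $\langle\gamma_n\rangle$ is fast, and the $K'$-least codes in $V_{\gamma_n+2}$ of the ordinals $s(u(\gamma_n))$ converge to the $K'$-least code of $s(u(\gamma))$.

Here (A2) follows from Lemma 2.5, since $s(u(\gamma))=j_{0\gamma}(\varepsilon)$ on $T$.

*Step 2: the same pattern appears above $\alpha$.* Let $\alpha$ be tied to $S'$, shrink $S'$ as in Lemma 3.2, and let $\delta=\sup\pi_\alpha''S'$. Stationarily many points of $\delta$ are inaccessible in $K'$, so $\delta$ is too. By Lemma 2.3(b), $\delta=\delta_\zeta$ for a good $\zeta$. Take $C$ and $c$ from Lemma 2.6.

For almost all $\gamma\in S'$ we have $\pi_\alpha(\gamma)=\kappa_\eta$ with $\eta\in C$ of cofinality $\omega$. By (A1), $j_{\eta\zeta}$ is continuous at $u(\kappa_\eta)$, so
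$$c(\eta)=j_{\eta\zeta}(u(\kappa_\eta))\in P^{K_\zeta}_\delta.$$
By (A2) and Lemma 2.5, there are $n$ and $\eta'\in L_\eta$ with $\pi_\alpha(\gamma_n)=\kappa_{\eta'}$ and
$$s^{K_\zeta}(c(\eta))=j_{\eta'\zeta}\big(s^{K'}(u(\kappa_{\eta'}))\big).$$
The right side depends only on the ordinal $\gamma_n<\gamma$. By Fodor's lemma, $s^{K_\zeta}$ is constant on a stationary subset of $u_\zeta$.

By Corollary 2.8, $u_\zeta$ is a cardinal of $K_\zeta$, and by (A1) it is $\delta^{+k}$. By Lemma 2.3(a), $\delta=j_{0\zeta}(\kappa)$ and $u_\zeta=j_{0\zeta}(\theta)$. Comparing $c$ with $\gamma\mapsto\sup j_{0\zeta}''\gamma$ as before, we obtain:

$(\dagger)$ For almost all $\gamma\in S'$ there is $\eta$ with $\pi_\alpha(\gamma)=\kappa_\eta=j_{0\eta}(\kappa)$ and $u(\kappa_\eta)=j_{0\eta}(\gamma)\le\beta_\eta$.

*Step 3: passing to a common limit.* By (B), shrink $S$ so that one unbounded $A$ is contained in all $X_\gamma$, $\gamma\in S$. Thin out $A$ so that $f_\theta(\xi)<\xi'$ whenever $\xi<\xi'$ are in $A$.

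Let $\kappa\le\alpha<j(\kappa)$. Let $\alpha_n$, $n<\omega$, be the first $\omega$ members of $j(A)$ above $\alpha$, and let $\delta=\sup_n\alpha_n$. For almost all $\gamma\in S$, $(\dagger)$ holds at every $\alpha_n$, with stages $\eta_n$ such that $\alpha_n<\kappa_{\eta_n}<\alpha_{n+1}$. So $\zeta=\sup_n\eta_n$ is good, it does not depend on $\gamma$, and $\delta=j_{0\zeta}(\kappa)$. Since $\delta<j(\kappa)$, we have $\kappa_\zeta=\delta$.

By Lemma 2.5(c), $\beta_\zeta>j_{0\zeta}(\gamma)$ for almost all $\gamma\in S$. So in $K_\zeta$,
$$\delta^{+k}\le\beta_\zeta<o(\delta)\le\delta^{+3}.$$
Hence $k=2$.

For $\xi<\kappa$, let $\xi_n$ be the first $\omega$ members of $A$ above $\xi$, and put $h(\xi)=\sup_n\xi_n$. With $\rho_n=f_\gamma(\xi_n)$, put
$$g_\gamma(\xi)=\{Y\in V^K_{h(\xi)+1}\mid Y\cap V_{\rho_n}\in y(\rho_n,u(\rho_n))\text{ for all large }n\},$$
where $u$ is given by Definition 2.4 read in $V$. By $(\dagger)$, for almost all $\gamma\in S$ the sets $y(\cdot,\cdot)$ which occur in the computation of $j(g_\gamma)(\alpha)$ are the $j_{0\eta_n}(y_\gamma)$. So $j(g_\gamma)(\alpha)=j_{0\zeta}(y_\gamma)$, as required.

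Finally, if $F_0$ is full, then $\lambda_0=(\kappa^{++})^K=\theta$. So we are in Case 1 with $\eta=0$, and $h$ is the identity. $\square$

The exceptional set of $\gamma$ in Lemma 3.3 depends on $\alpha$. A second use of $\mathcal B$ removes this dependence.

**Lemma 3.4.** *For each $y\in V^K_{\kappa+2}$ there is a function $g$ such that every $X\in W$ contains some $A\in\mathcal B$ with the following property. If $\alpha=\kappa$ or $\alpha\in j(A)\setminus\kappa$, then for some $\zeta$,*
$$j(h)(\alpha)=\kappa_\zeta=j_{0\zeta}(\kappa)\qquad\text{and}\qquad j(g)(\alpha)=j_{0\zeta}(y).$$

**Proof.** Fix $z\in V^K_{\kappa+1}$ such that $y=(y_\gamma)_z$ for stationarily many $\gamma\in S$. For these $\gamma$ let $g'_\gamma(\xi)=(g_\gamma(\xi))_{z\cap V_{h(\xi)}}$. Whenever the equations of Lemma 3.3 hold for $\alpha$ and $\gamma$, we get $j(g'_\gamma)(\alpha)=j_{0\zeta}(y)$.

The point $\kappa$ is tied to every stationary subset of $S$. So almost all $g'_\gamma$ are equal modulo $W$ to one function $g$. Apply (B) to the sets
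$$X\cap X_\gamma\cap\{\xi\mid g'_\gamma(\xi)=g(\xi)\},$$
and get $A$ and a stationary $S'$. Every $\alpha\in j(A)\setminus\kappa$ is tied to $S'$. So some $\gamma\in S'$ gives $j(g)(\alpha)=j(g'_\gamma)(\alpha)=j_{0\zeta}(y)$. $\square$

**Proof of Theorem 3.1.** A subset of $\kappa$ contains a tail of $A$ iff its image under $j$ contains $j(A)\setminus\kappa$. So in Lemma 3.4,
$$y=\{Y\in V^K_{\kappa+1}\mid Y\cap V_{h(\xi)}\in g(\xi)\text{ for all large }\xi\in A\}\in M.$$
Thus $V^K_{\kappa+2}\subseteq M$, and $F_0$ is full by Lemma 2.1. So $h$ is the identity, and in Lemma 3.4 we may take $g=f_y$.

Since $F_0$ is not a repeat extender of $K$, there is $Z\in V^K_{\kappa+1}$ such that $F_0$ is the Mitchell-least 2-extender of $K$ taking the value $x=F_0[Z]$ at $Z$. For $\gamma<\theta$ let
$$y^\gamma=\langle y_\gamma,\{z\mid(y_\gamma)_z\in x\}\rangle\in V^K_{\kappa+2}.$$
Apply Lemma 3.4 to $y^\gamma$, with $X$ securing the following facts.

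- $y^\gamma\in K'$, and its second component lists exactly the indices of those sections of the first component which lie in $j(Z)$.
- No 2-extender of $K'$ on $\kappa$ takes the value $j(Z)\cap V_{\kappa+2}$ at $j(Z)\cap V_\kappa$.

One $A\in\mathcal B$ serves $\theta$ many $\gamma$. Let $\alpha\in j(A)\setminus\kappa$, so $\alpha=\kappa_\zeta=j_{0\zeta}(\kappa)$ for some $\zeta$. For these $\gamma$ we have $\pi_\alpha(y^\gamma)=j_{0\zeta}(y^\gamma)$. As $j_{0\zeta}$ is continuous at $\theta$, the sections of the $j_{0\zeta}(y_\gamma)$ exhaust $V^{K_\zeta}_{\alpha+2}$. By the first fact, $F_\zeta$ is full and
$$F_\zeta[j_{0\zeta}(Z)]=j(Z)\cap V_{\alpha+2}=j_{0\zeta}(x).$$
By the second fact, $F_\zeta$ is the Mitchell-least 2-extender of $K_\zeta$ with this value. So is $j_{0\zeta}(F_0)$. Therefore
$$F_\zeta=j_{0\zeta}(F_0)\qquad\text{whenever }\kappa_\zeta\in j(A)\setminus\kappa.\tag{2}$$

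Let $a\in V^K_{\kappa+2}$. A sequence $\vec a=\langle a_\xi\mid\xi\in A\rangle$ converges to $a$ iff $j(\vec a)_\alpha=j_{0\zeta}(a)$ for all $\alpha=\kappa_\zeta\in j(A)\setminus\kappa$. This is because every member of $V^{K_\zeta}_{\alpha+1}$ is $j_{0\zeta}(\vec Y)_i$ for some $\kappa$-sequence $\vec Y\in K$ and some $i<\alpha$. Such a sequence exists, since $a$ is a section of one of the $y_\gamma$ served by $A$. For such a sequence and $Y\in V^K_{\kappa+1}$, (2) gives
$$j(\vec a)_\alpha\in j(Y)\iff(j_{0\zeta}(Y),j_{0\zeta}(a))\in F_\zeta\iff(Y,a)\in F_0.$$
So $(Y,a)\in F_0$ iff some sequence indexed by $A$ converges to $a$ and lies eventually in $Y$. This defines $F_0$ in $M$, contrary to Lemma 2.1. $\square$

**Proof of the Main Theorem.** Clearly (a) implies (b). Also (b) implies (c), since the projection to a normal ultrafilter maps a base to a base.

Assume (c) or (d). We may assume that there is no sharp for a model with a strong cardinal. Otherwise pass to an inner model which has a strong cardinal and no such sharp, where (d) holds. By Theorem 3.1 or Lemma 2.2, $K$ has a repeat extender. So (d) holds in $K$, and by Theorem 1.1, (a) holds in a generic extension of $K$. $\square$

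**Remark.** The question in [BNGa] and [BeGo] also allows uniform ultrafilters over a measurable $\kappa$ which are not $\kappa$-complete. Theorem 1.1 gives the same upper bound for that version. The proof of Theorem 3.1 uses normality, and we do not know whether the lower bound extends to it.
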